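# Detection thresholds for planted cliques, hypercliques and thick cycles by elementary counting

Claude

*Autonomous unpublished manuscript*

**Abstract.** Choi, Patil and Rinaldo determined the statistical and low-degree thresholds for detecting planted cliques, multiple cliques and hypercliques, thick cycles and thick paths in Gaussian noise. We give one short proof for all these models, under both their fixed-size and random-size priors. It rests on a bound for the probability that a given edge set is planted. Summing this bound over words gives the low-degree lower bound, and summing it over matchings gives the statistical one. We also give short proofs of their two transfer theorems for exponential families. Replacing matchings by star forests yields the thresholds for an arbitrary planted graph.

## 1. Statement and background

### The testing problem

Fix $t\ge2$ and call the $t$-subsets of $[m]$ *edges*. We observe one number $Y_f$ for each edge $f$. Under the null $\mathbb Q$, these are independent $N(0,1)$ variables. Under the alternative $\mathbb P$, a random edge set $S$ is drawn and $\mu>0$ is added to the coordinates in $S$. The *risk* of a test is the sum of its two error probabilities. *Strong detection* means that the risk tends to $0$ as $m\to\infty$.

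Let $L=d\mathbb P/d\mathbb Q$, and let $L^{\le D}$ be its projection in $L^2(\mathbb Q)$ onto polynomials of degree at most $D$. Set $L^{\le\infty}=L$. Write $a\ll b$ if $a=O(m^{-c}b)$ for some $c>0$.

- A sequence $\mu^*$ is a *statistical threshold* if strong detection is possible for $\mu\gg\mu^*$ and impossible for $\mu\ll\mu^*$.
- It is a *computational threshold* if strong detection is possible in polynomial time for $\mu\gg\mu^*$, while $\|L^{\le D}\|=O(1)$ for $\mu\ll\mu^*$ and every $D=m^{o(1)}$.

As in [CPR], the last condition excludes all polynomial-time tests under the low-degree conjecture [CPR, Conjecture 1]. Everything proved below is unconditional.

### The models

Let $k\le\ell\le m$ be positive integers. Each vertex receives a label. Under the *fixed-size* prior, the labels form a uniform permutation of $[m]$. Under the *random-size* prior, they are independent and uniform on $(0,m]$. The *blocks* are the intervals $((j-1)k,jk]$ for $1\le j\le\lfloor\ell/k\rfloor$.

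An edge belongs to $S$ when the labels of its vertices are pairwise *close*. Close labels $x,y$ must lie in $(0,\ell]$ and satisfy the following condition.

| Model | Condition |
|---|---|
| $\gamma$ disjoint (hyper)cliques, with $\ell=\gamma k$ | $x,y$ lie in the same block |
| thick cycle | $x,y$ are within distance $k$ modulo $\ell$ |
| thick path | $x,y$ are within distance $k$ |

We use only two further properties of closeness. Any two labels in a block are close. Each label is close to at most $2k$ others, where sets of labels are measured by length under the random-size prior.

**Theorem 1** ([CPR, Theorems 1–3 and Corollaries 1–3]). *Let $k\ge m^{\Omega(1)}$ and put $K=\ell k^{t-1}$. In each model and under either prior, the thresholds are*
$$
\mu_{\rm stat}=\min\Big\{\frac{m^{t/2}}K,\ k^{-(t-1)/2}\Big\},
\qquad
\mu_{\rm comp}=\min\Big\{\frac{m^{t/2}}K,\ 1\Big\}.
$$

Thus $K=\gamma k^t$ for hypercliques. For thick cycles and paths, [CPR] take $t=2$ and write $\Delta$ for $k$.

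### Previous work

The single clique and the closely related submatrix problem were studied in [ABDL, BI, MW], and multiple submatrices in [DHB]. Mao, Wein and Zhang [MWZ] used decoupling of U-statistics for dense cycles against a different, mean-matched null.

Elimelech and Huleihel [EH] treat a uniform copy of an arbitrary graph with Bernoulli observations. They find the low-degree threshold for $D=O(\log m)$. Their statistical lower bound can be loose by a polynomial factor, already for disjoint cliques [CPR, §4.3.1].

To my knowledge, the only previous proof of all of Theorem 1 is that of [CPR]. It proceeds model by model. It uses Hoeffding's convex-order comparison, Finner's inequality, iterated conditional negative association and sub-Poissonian moment bounds. It also needs couplings between the two priors, a splitting argument for nearly spanning structures, and coverings of thick cycles by cliques.

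### What is new

1. Section 2 proves Theorem 1 with none of those tools and with no reductions between models or priors. It also recovers the logarithmic refinements in the appendix of [CPR], up to constants.
2. Section 3 proves the two remaining theorems of [CPR], on exponential families. It needs neither a basis of orthogonal polynomials nor exact chi-square matching.
3. Section 4 determines the statistical threshold for an arbitrary planted graph, closing the gap just mentioned. I have not found this result in the literature.

Passing to a maximal disjoint subfamily is a classical device for upper tails, due to Erdős–Tetali and Spencer; see [JR]. Counting edge sets by their number of vertices is standard in low-degree calculations, as in [DMW]. The bound on the number of components in Lemma 2 is also used in [CPR], for random-size cliques and hypercliques.

## 2. Proof of Theorem 1

Let $S'$ be an independent copy of $S$, and put
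$$
Z=|S\cap S'|,\qquad \eta=\frac{4e^2K^{2/t}}m,\qquad\text{so that}\quad \eta^t\asymp \frac{K^2}{m^t}.
$$
Constants may depend on $t$. Besides the Chernoff bound, we quote only the standard identity for additive Gaussian noise [KWB, Theorem 2.6], valid for any law of $S$:
$$
\|L^{\le D}\|^2=\sum_{d=0}^D\frac{\mu^{2d}}{d!}\,\mathbb E Z^d. \tag{1}
$$

### 2.1 The containment bound

**Lemma 2.** *If an edge set $F$ covers exactly $v$ vertices, then $\Pr(F\subseteq S\cap S')\le(\eta/m)^v$.*

*Proof.* Let $F$ have $r$ connected components, so $r\le v/t$. Order the vertices of each component so that every vertex after the first shares an edge with an earlier one.

If $F\subseteq S$, each first vertex has at most $\ell$ possible labels. Each later vertex has at most $2k$, given the earlier labels. The number, or volume, of such labelings of the $v$ vertices is therefore at most
$$
\ell^r(2k)^{v-r}\le(2k)^v(\ell/k)^{v/t}=(2K^{1/t})^v.
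$$
Under the fixed-size prior, a labeling has probability at most $(m-v)!/m!\le(m!)^{-v/m}\le(e/m)^v$. Under the random-size prior, its density is $m^{-v}$. Hence $\Pr(F\subseteq S)\le(2eK^{1/t}/m)^v$. Square this. ∎

### 2.2 The low-degree lower bound

Write a $d$-tuple of edges as a word $w\in[m]^{td}$, and let $v(w)$ be its number of distinct letters. By Lemma 2,
$$
\mathbb EZ^d\le\sum_{w\in[m]^{td}}(\eta/m)^{v(w)}\le(\eta+td)^{td}. \tag{2}
$$
For the second inequality, choose the letters one at a time. Each is either one of at most $td$ earlier letters, contributing a factor $1$, or one of at most $m$ new letters, contributing $\eta/m$.

Now (1) gives
$$
\|L^{\le D}\|^2\le\exp\big(\mu^2(\eta+tD)^t\big). \tag{3}
$$
The right side tends to $1$ if $\mu\ll\mu_{\rm comp}$ and $D=m^{o(1)}$.

### 2.3 The statistical lower bound

A *matching* is a possibly empty set of pairwise disjoint edges.

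**Lemma 3.** *Suppose that each edge of an edge set $G$ meets at most $b$ edges of $G$, itself included. Then for $u\ge0$,*
$$
e^{u|G|}\le\sum_{\text{matchings }M\subseteq G}(ue^{bu})^{|M|}.
$$

*Proof.* Put $x=e^u-1\le ue^u$, so that $e^{u|G|}=\sum_{F\subseteq G}x^{|F|}$. Assign to each $F$ a maximal matching $M\subseteq F$. Every edge of $F\setminus M$ meets an edge of $M$, and $G\setminus M$ has at most $(b-1)|M|$ such edges. So the sets assigned to $M$ contribute at most
$$
x^{|M|}(1+x)^{(b-1)|M|}\le(ue^{bu})^{|M|}.\qquad∎
$$

Let $\mathcal E$ be the event that each vertex has a label close to those of at most $3k$ other vertices, and each block contains the labels of at least $k/2$ vertices. This always holds under the fixed-size prior. Under the random-size prior, the first count is binomial with mean at most $2k$, given the vertex's own label. The second is binomial with mean $k$. Chernoff's bound gives $\Pr(\mathcal E^c)\le2me^{-k/8}\to0$.

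On $\mathcal E$, Lemma 3 applies to $G=S\cap S'$ with $b=t(3k)^{t-1}$. There are at most $m^{tr}/r!$ matchings with $r$ edges, and each covers $tr$ vertices. By Lemma 2,
$$
\mathbb E\big[\mathbf 1_{\mathcal E}e^{\mu^2Z}\big]
\le\sum_{r\ge0}\frac{m^{tr}}{r!}\Big(\frac\eta m\Big)^{tr}\big(\mu^2e^{b\mu^2}\big)^r
=\exp\big(\mu^2\eta^te^{b\mu^2}\big). \tag{4}
$$
This is bounded whenever $\mu=O(\mu_{\rm stat})$.

The usual second-moment argument finishes the bound. Let $L_S=\exp(\mu\sum_{f\in S}Y_f-\mu^2|S|/2)$, and let $\widetilde L$ be the average of $\mathbf 1_{\mathcal E}L_S$ over the labels. Since $\langle L_S,L_{S'}\rangle=e^{\mu^2Z}$, inequality (4) bounds $\|\widetilde L\|^2$. For any rejection region $R$, Cauchy–Schwarz gives
$$
\mathbb P(R)\le\Pr(\mathcal E^c)+\|\widetilde L\|\,\mathbb Q(R)^{1/2}.
$$
Thus $\mathbb Q(R)\to0$ forces $\mathbb P(R)\to0$, and strong detection is impossible.

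### 2.4 The upper bounds

One lemma covers all the standard tests. We state it so that it also applies in Section 3.

**Lemma 4.** *Suppose that the null and planted coordinate laws have means $0$ and $\mu$, and both satisfy $\mathbb Ee^{s(Y-\mathbb EY)}\le e^{s^2}$ for $|s|\le\mu$. Let $\mathcal A$ be a nonempty family of $a$-element sets of coordinates, and let $0<h\le a$. The test that rejects when $\max_{A\in\mathcal A}\sum_{f\in A}Y_f\ge\mu h/2$ has risk at most*
$$
2|\mathcal A|\exp\Big(-\frac{\mu^2h^2}{16a}\Big)+\Pr\Big(\max_{A\in\mathcal A}|A\cap S|<h\Big).
$$

*Proof.* Take $s=\mu h/(4a)\le\mu$. Under the null, or given $S$, the sum over $A$ deviates from its mean by at least $\mu h/2$ in a specified direction with probability at most $e^{as^2-s\mu h/2}=e^{-\mu^2h^2/(16a)}$. Under the null, take a union bound over $\mathcal A$. Under the alternative, use one $A$ with $|A\cap S|\ge h$. ∎

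On $\mathcal E$, the set $S$ contains $\lfloor\ell/k\rfloor$ disjoint cliques on $\lceil k/2\rceil$ vertices. Lemma 4 therefore gives the following, for a large constant $C$.

| Members of $\mathcal A$ | Number | Parameters | Strong detection if |
|---|---|---|---|
| the set of all edges | $1$ | $a\le m^t,\ h\asymp K$ | $\mu K/m^{t/2}\to\infty$ |
| single edges | $\le m^t$ | $a=h=1$ | $\mu^2\ge C\log m$ |
| cliques on $\lceil k/2\rceil$ vertices | $\le(em/k)^k$ | $a=h\asymp k^t$ | $\mu^2\ge Ck^{1-t}\log(em/k)$ |

The first two tests run in polynomial time, and the better of them succeeds for $\mu\gg\mu_{\rm comp}$. The better of the first and third succeeds for $\mu\gg\mu_{\rm stat}$. This proves Theorem 1. ∎

### 2.5 The logarithmic refinements

The appendix of [CPR] proves finer lower bounds in four regimes. They are not needed for Theorem 1, but our estimates give them too. Fix $\delta>0$, and assume only that $k/\log m\to\infty$.

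*Statistical bounds.* If $\eta^t=\Omega(b)$, then (4) is bounded for $\mu=O(m^{t/2}/K)$. If $\eta^t\le m^{-\delta}b$, its exponent is at most $m^{-\delta}e^{2b\mu^2}$. So it is bounded for $\mu^2\le\delta\log m/(2b)\asymp k^{1-t}\log m$.

*Low-degree bounds.* If $\eta=\Omega(D)$, then (3) is bounded for $\mu=O(m^{t/2}/K)$. Suppose instead that $\eta\le m^{-\delta}$. At most $m^vv^{td}/v!$ words in (2) have $v$ distinct letters. Also $v^{td}\eta^v\le(td)!/(\delta\log m)^{td}$, because $z^Ne^{-z}\le N!$ for $z\ge0$. Summing over $v$ gives, for $d\le D$,
$$
\frac{\mathbb EZ^d}{d!}\le\frac{e\,(td)!}{d!\,(\delta\log m)^{td}}
\le e\left(\frac{(tD)^{t-1}}{(\delta\log m)^t}\right)^d.
$$
Hence (1) is bounded by a convergent geometric series when $D\le(\log m)^{1+\epsilon}$ and $\mu^2\le c(\log m)^{1-(t-1)\epsilon}$, for a small constant $c=c(\delta,t)>0$.

## 3. The transfer theorems

Now let $S$ be any random subset of $n$ coordinates, with $\ll$ measured in powers of $n$. Replace $N(0,1)$ and $N(\mu,1)$ by members $P_{\theta_0}$ and $P_{\theta_1}$ of a nondegenerate natural exponential family $dP_\theta=e^{\theta y-\psi(\theta)}d\pi$. Here $\theta_0\ne\theta_1$ are interior parameters. Put
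$$
\tau=\frac{\psi'(\theta_1)-\psi'(\theta_0)}{\sqrt{\psi''(\theta_0)}},
\qquad \chi^2=\chi^2(P_{\theta_1}\|P_{\theta_0}),
$$
and define
$$
\Phi_D(x)=\sum_{|F|\le D}x^{|F|}\Pr(F\subseteq S)^2=\mathbb E\sum_{d\le D}\binom Zd x^d.
$$
In particular, $\Phi_\infty(x)=\mathbb E(1+x)^Z$.

**Theorem 5** ([CPR, Theorem 4]). *If $\chi^2<\infty$, then $\|L\|^2=\Phi_\infty(\chi^2)$, and for all $D\le\infty$,*
$$
\Phi_D(\tau^2)\le\|L^{\le D}\|^2\le\Phi_D(\chi^2). \tag{5}
$$
*Consequently, $\|L^{\le D}\|^2\asymp\Phi_D(\chi^2)$ whenever $D\log(\chi^2/\tau^2)=O(1)$.*

The sandwich (5) also appears in the proof in [CPR]. We derive it from the Efron–Stein expansion, following the approach of Kunisky [Ku].

*Proof.* Let $g=dP_{\theta_1}/dP_{\theta_0}-1$ and $g_F=\prod_{f\in F}g(Y_f)$. Expanding $\prod_{f\in S}(1+g(Y_f))$ gives
$$
L=\sum_F\Pr(F\subseteq S)\,g_F.
$$
The $g_F$ are orthogonal, with $\|g_F\|^2=(\chi^2)^{|F|}$. This proves the identity.

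If $|F|>D$, a monomial of degree at most $D$ omits a coordinate of $F$ and so is orthogonal to $g_F$. Thus $L^{\le D}$ is a projection of the sum over $|F|\le D$. This gives the upper bound.

Let $W_f=(Y_f-\psi'(\theta_0))/\sqrt{\psi''(\theta_0)}$. The polynomials $W_F=\prod_{f\in F}W_f$ are orthonormal, and $\langle L,W_F\rangle=\tau^{|F|}\Pr(F\subseteq S)$. Bessel's inequality gives the lower bound.

Finally, $\tau^2=\langle g(Y_f),W_f\rangle^2\le\chi^2$. Hence $\Phi_D(\tau^2)\ge(\tau^2/\chi^2)^D\Phi_D(\chi^2)$ for finite $D$. ∎

In the *local regime*, the family and $\theta_0$ are fixed, $\theta_1\to\theta_0$ from above, and $\tau\ll1$. Thresholds are then measured in $\tau$. Taylor's theorem gives
$$
\chi^2=e^{\psi(2\theta_1-\theta_0)-2\psi(\theta_1)+\psi(\theta_0)}-1
\sim\psi''(\theta_0)(\theta_1-\theta_0)^2\sim\tau^2. \tag{6}
$$
It also gives, under either coordinate law and for $|s|\le\tau$,
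$$
\log\mathbb Ee^{s(W_f-\mathbb EW_f)}=\frac{s^2\psi''(\xi)}{2\psi''(\theta_0)},
$$
where $\xi\to\theta_0$ uniformly. This is eventually at most $s^2$. So Lemma 4 applies to the $W_f$, with $\mu=\tau$.

The universality theorem of [CPR] concerns sets $S$ of fixed size and three tests of the form in Lemma 4:

- the *average test*, where $\mathcal A$ contains only the set of all coordinates and $h=|S|$;
- the *scan test*, where $\mathcal A$ is the class of possible values of $S$ and $h=|S|$;
- for graphs, the *degree test*, where $\mathcal A$ consists of the $m$ full stars and $h$ is the deterministic maximum degree of $S$.

Each sufficient condition for risk $\varepsilon$ used in its hypothesis is at least as strong as
$$
\tau^2h^2/a\ge\log(2|\mathcal A|/\varepsilon). \tag{7}
$$

**Theorem 6** ([CPR, Theorem 5]). *Consider two families $\mathrm A,\mathrm B$ in the local regime, with the same prior. Suppose that in $\mathrm A$ we have $\|L\|=O(1)$ whenever $\tau\ll\tau^*$, and one of these tests satisfies (7) with $\varepsilon\to0$ whenever $\tau\gg\tau^*$. Then $\tau^*$ is a statistical threshold for $\mathrm B$. The same transfer holds for computational thresholds, using polynomial-time tests and $\|L^{\le D}\|$ for any given degrees $D$.*

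*Proof.* By continuity, every sufficiently small $\tau>0$ occurs in each family.

If $\tau_{\rm B}\ll\tau^*$, choose $\tau_{\rm A}=2\tau_{\rm B}\ll\tau^*$. By (5) and (6), eventually and for all $D\le\infty$,
$$
\|L_{\rm B}^{\le D}\|^2\le\Phi_D(\chi_{\rm B}^2)\le\Phi_D(\tau_{\rm A}^2)\le\|L_{\rm A}^{\le D}\|^2.
$$
This transfers both lower bounds.

If $\tau_{\rm B}\gg\tau^*$, choose $\tau_{\rm A}=\tau_{\rm B}/4\gg\tau^*$. Condition (7) for $\mathrm A$ and Lemma 4 give a test for $\mathrm B$ with risk at most $\varepsilon$. It uses the same statistic up to an affine change, so polynomial running time is preserved. ∎

## 4. Arbitrary planted graphs

Let $\Gamma$ be a graph on $[m]$ with $K\ge1$ edges and maximum degree $\Delta$. Let $\rho$ be the largest ratio of edges to vertices among its nonempty subgraphs. Let $S$ be the edge set of a uniformly relabeled copy of $\Gamma$.

**Theorem 7.** *In the Gaussian model, and in every exponential family in the local regime, the statistical and computational thresholds are, respectively,*
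$$
\min\Big\{\frac mK,\frac{\sqrt m}\Delta,\frac1{\sqrt\rho}\Big\}
\qquad\text{and}\qquad
\min\Big\{\frac mK,\frac{\sqrt m}\Delta,1\Big\}.
$$

The tests and the second formula are due to [EH]; see also [CPR, §4.3.1]. Their general statistical lower bound has $\sqrt m/(\Delta\sqrt\rho)$ in place of $\sqrt m/\Delta$.

*Proof.* For the upper bounds, apply Lemma 4 to the set of all edges, the full stars, the single edges, and the copies of a densest subgraph. If that subgraph has $v$ vertices, then $a=h=\rho v$ and $|\mathcal A|\le m^v$.

For the lower bounds, fix $1\le D\le\infty$ and $x\ge0$. Put $\kappa=\min\{\rho,D\}$ and $y=xe^{2\kappa x}$. Assign to each $F\subseteq S\cap S'$ with $|F|\le D$ a minimal subset $T$ covering the same vertices. Every edge of $T$ has an endpoint of degree one, so $T$ is a disjoint union of stars.

The forest $T$ has $v\le2|T|\le2D$ vertices. They span at most $\min\{\rho v,\binom v2\}\le2\kappa|T|$ edges of $S$. As in Lemma 3, the sum of $x^{|F|}$ over the sets assigned to $T$ is at most $y^{|T|}$. Taking expectations,
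$$
\Phi_D(x)\le\sum_{\text{star forests }T}y^{|T|}\Pr(T\subseteq S)^2.
$$

A star with $j$ edges has at most $\sum_i\deg_\Gamma(i)^j\le2K\Delta^{j-1}$ embeddings in $\Gamma$. As in Lemma 2, a forest whose stars have $j_1,\dots,j_r$ edges therefore satisfies
$$
\Pr(T\subseteq S)\le\prod_{i=1}^rp_{j_i},
\qquad p_j=2K\Delta^{j-1}(e/m)^{j+1}.
$$
There are at most $m^{j+1}/j!$ stars with $j$ edges on $[m]$, and a forest of $r$ stars can be listed in $r!$ orders. Thus
$$
\Phi_D(x)\le\exp\Big(\sum_{j\ge1}\frac{m^{j+1}}{j!}y^jp_j^2\Big)
\le\exp\Big(4e^4\,\frac{yK^2}{m^2}\,\exp\frac{e^2y\Delta^2}m\Big). \tag{8}
$$

Take $x=\chi^2$, and recall that $\tau=\mu$ in the Gaussian model. Since $\rho\ge1/2$, below either threshold we have $\tau\ll1$, so $x\sim\tau^2$ by (6). Use $D=\infty$ for the statistical bound and $D=m^{o(1)}$ for the computational bound. In both cases $\kappa x\to0$, so $y\sim\tau^2$ and the right side of (8) tends to $1$. By (5), $\|L^{\le D}\|\to1$. ∎
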